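\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{proofclaim}{\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\medskip}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\poly}{poly}
\newcommand{\vex}{\mathbf{x}}
\newcommand{\SB}{\textsc{Swap Bribery}$_\infty$}
\newcommand{\problembox}[3]{%
  \begin{center}\begin{minipage}{0.95\linewidth}
  \hrule\smallskip\textbf{#1}\smallskip\\
  \textbf{Input:} #2\\ \textbf{Output:} #3
  \smallskip\hrule\end{minipage}\end{center}}

\title{Swap Bribery in the Society Continuum:\\ Hardness by Direct Reductions}
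\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the society continuum, voters form divisible masses, and a briber may buy any fraction of a mass.
Kouteck\'y, Melissinos, Vu, and Sabater showed that many election attacks become easy in this model, while \textsc{Swap Bribery} with general costs stays hard for Borda and for $k$-Approval.
They obtain the hardness by turning a bribery algorithm into a separation oracle for a dual linear program and then applying the ellipsoid method.

We prove their hardness theorems by two elementary reductions, from \textsc{Feedback Arc Set} and from \textsc{Clique}.
In each, a yes-instance has a winning bribery with at most two rankings, and a no-instance is refuted by summing one inequality over the rankings.
The conclusions are also stronger: the reductions are many-one, the whole society is a single voter type, and all swap costs are polynomially bounded integers.
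\end{abstract}

\section{Introduction}

A campaign addressing millions of people plans in shares of the electorate.
It decides what part of a group to persuade, and at what price, and it has no reason to care whether that part is a whole number of voters.
Kouteck\'y, Melissinos, Vu, and Sabater~\cite{KMVS} formalize this view as the \emph{society continuum}, in which each voter type has a mass that can be split arbitrarily.

Divisibility turns bribery into linear programming, and several NP-hard attacks become tractable as a result.
The main negative result of~\cite{KMVS} marks where this ends.
When every pair of candidates has its own swap price, the continuous problem is still hard for both Borda and $k$-Approval.

The difficulty in proving this is that a fractional briber can mix rankings, and a mixture may be cheap even when no single ranking solves the encoded problem.
The proof in~\cite{KMVS} deals with mixtures through the general equivalence of optimization and separation.
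In this paper we choose the prices so that mixing visibly cannot help.

\subsection{Our Contribution}

Definitions are in Section~\ref{sec:prelim}.
As in~\cite{KMVS}, the subscript $\infty$ marks the continuous version of a problem, $m$ is the number of candidates, and $L$ is the input length.

\paragraph{Techniques}
The original proof has four stages.
First, separation over the dual of the bribery LP is shown to be hard.
Second, a bribery algorithm for prescribed winning margins is converted into a separation oracle.
This takes exact recovery of LP values, a recession-cone argument, a perturbation against degeneracy~\cite{MC}, finite differences, and the ellipsoid method~\cite{GLS}.
Third, the margins are simulated by unbribable voter types.
Fourth, a bound on the vertices of a polytope replaces the infinite costs of those types by finite ones.

Our proof needs none of these stages.
For a no-instance we give one lower bound on the price of a ranking, which is affine in the score leads of the preferred candidate and holds for every ranking.
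Such a bound passes to mixtures by summation.
For a yes-instance we write down the bribery.
The only outside facts in the hardness proofs are the classical hardness of \textsc{Feedback Arc Set} and \textsc{Clique}.

\paragraph{Hardness}
We show that Borda-\SB{} is NP-hard (Theorem~\ref{thm:borda}), and that $k$-Approval-\SB{} is NP-hard and $W[1]$-hard parameterized by $k$ (Theorem~\ref{thm:approval}).
This implies Theorem~5, Corollary~4, and Theorem~7 of~\cite{KMVS} in full (Corollary~\ref{cor:original}).
Table~\ref{tab:compare} lists what is gained.
The algorithms of~\cite{KMVS} and its result on discrete electorates are separate matters, and we do not revisit them.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & proof in~\cite{KMVS} & this paper\\
\midrule
reduction & Turing & many-one\\
voter types & one bribable type, plus unbribable padding & one type in total\\
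swap costs & infinite, or exponentially large & integers at most $m^2$\\
\bottomrule
\end{tabular}
\caption{The two proofs that Borda- and $k$-Approval-\SB{} are hard.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

\paragraph{Continuous electorates}
The model and the hardness statements are due to~\cite{KMVS}, whose argument is the only earlier proof we know.
Their transfer from separation to bribery follows an idea of Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS} and remains of interest as a general tool.
Our lower bounds can be read as explicit feasible points of their dual LP.

\paragraph{Swap bribery with one voter}
Elkind, Faliszewski, and Slinko introduced \textsc{Swap Bribery} and proved it NP-complete for $k$-Approval with a single discrete voter~\cite[Theorem~4.5]{EFS}.
Dorn and Schlotter~\cite{DS} proved $W[1]$-hardness in $k$ for the same setting.
Our $k$-Approval reduction is in the spirit of these two.
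Its graph encoding, which charges one unit per edge and corrects by the number of earlier neighbors, is the one used for the pricing problem in~\cite[Theorem~6]{KMVS}.
We move the correction from the dual variables into the swap costs, and we add one candidate that makes splitting the voter useless.

\paragraph{Ingredients of the Borda reduction}
This reduction differs from the scheduling reduction of~\cite{KMVS}, but several of its parts are familiar.
Differences of candidate weights, summed over inverted pairs, give a linear function of the ranks; compare the gradient flows of~\cite{JLYY} and the ``esteem'' costs of~\cite{KMVS}.
A single priced swap that unlocks many others appears in~\cite[Theorem~4.1]{EFS}.
Representing an arc by a new element is the usual subdivision trick, and canceling a vote against a reversed one goes back at least to McGarvey~\cite{McG}.

\section{Preliminaries}\label{sec:prelim}

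We use the model of~\cite{KMVS}.

\paragraph{Elections}
Let $C$ be a set of $m$ candidates, with a preferred candidate $c^*$.
A \emph{ranking} $\rho$ is a linear order $\succ_\rho$ on $C$, and $\rank(c,\rho)$ is the position of $c$, the top position being~$1$.
A set written inside a ranking stands for its members in some fixed order.
\emph{Borda} gives $c$ a score of $m-\rank(c,\rho)$.
For $1\le k<m$, \emph{$k$-Approval} gives one point to each of the top $k$ candidates, which we call \emph{approved}.
Let $d_{\rho,c}$ be the score of $c^*$ minus the score of $c$ in $\rho$.
For Borda, $d_{\rho,c}=\rank(c,\rho)-\rank(c^*,\rho)$.

\paragraph{Voter Types and Moves}
A \emph{voter type} has an initial ranking $\sigma$, a mass $\mu$, and a swap cost $\delta(c,c')\ge0$ for each pair $c\succ_\sigma c'$.
Changing one unit of its mass to the ranking $\rho$ costs
\[
 \pi(\rho)=\sum_{(c,c')\in\inv(\rho)}\delta(c,c'),
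 \qquad\text{where }\inv(\rho)=\{(c,c') : c\succ_\sigma c',\ c'\succ_\rho c\}.
\]
A \emph{move} $\vex$ gives each ranking $\rho$ a real mass $x_\rho\ge 0$, with $\sum_\rho x_\rho=\mu$.
Its cost, and the resulting lead of $c^*$ over $c$, are
\[
 \cost(\vex)=\sum_\rho x_\rho\,\pi(\rho),
 \qquad
 \lead_\vex(c)=\sum_\rho x_\rho\, d_{\rho,c}.
\]
With several types, each is split in this way, and costs and leads add up.
A move is \emph{winning} if $\lead_\vex(c)\ge0$ for all $c\ne c^*$.

\problembox{$\mathcal X$-Swap Bribery$_\infty$, for a rule $\mathcal X$}
{Candidates $C$, a candidate $c^*\in C$, a list of voter types, and a budget $\beta$.}
{Whether some winning move costs at most $\beta$.}

All input numbers are rational, except that~\cite{KMVS} also permits swap costs of $+\infty$.
For $k$-Approval, $k$ is part of the input.
The \emph{margin} variant asks instead for $\lead_\vex(c)\ge\Delta_c$, with given numbers $\Delta_c$.

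\paragraph{Source Problems}
Given an ordering of the vertices of a digraph, an arc $(u,v)$ is \emph{forward} if $u$ comes before $v$.

\problembox{Maximum Acyclic Subgraph}
{A digraph $(V,A)$ without loops or parallel arcs, and an integer $0\le t<|A|$.}
{Whether some ordering of $V$ has more than $t$ forward arcs.}

This asks for a feedback arc set of size at most $|A|-t-1$, so it is NP-complete~\cite{Karp}.
\textsc{Clique} asks whether a graph has $r$ pairwise adjacent vertices.
It is NP-complete~\cite{Karp} and $W[1]$-hard parameterized by $r$~\cite{DF}.

\section{Hardness Results}

\subsection{Hardness for Borda}

\begin{theorem}\label{thm:borda}
Borda-\SB{} is NP-hard under many-one reductions, even with a single voter type and swap costs in $\{0,1,\dots,m\}$.
\end{theorem}

The idea is to price each swap at exactly the amount it adds to the total lead of $c^*$ over the vertices of a digraph.
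Every winning move then costs at least a known amount $B$, and a move that ties $c^*$ with all vertices costs exactly $B$.
We next adjust the prices: a ranking earns one unit back per forward arc, but it must pay a toll of $t$ to earn anything.
So a ranking with a net discount exists only in a yes-instance.
If we space the vertices evenly in that ranking, one further ranking completes it to an exact tie.

\begin{proof}[Proof of Theorem~\ref{thm:borda}]
Let $(V,A,t)$ be an instance of \textsc{Maximum Acyclic Subgraph}, with $n=|V|$.
Let $Z$ be a set of $n^2$ candidates consisting of the arcs in $A$, a candidate $h$, and fillers; there is room because $|A|\le n^2-n$.
The remaining candidates are the vertices in $V$, a candidate $g$, and $c^*$.
The only voter type has mass $\mu=n+2$ and initial ranking
\[
 \sigma:\quad V\succ g\succ Z\succ c^*,\qquad\text{with $h$ first in $Z$.}
\]
Set $w_v=1$ for $v\in V$, $w_{c^*}=-n$, and $w_c=0$ for all other candidates.
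For $c\succ_\sigma c'$ define
\[
 \delta(c,c')=w_c-w_{c'}+\eta(c,c'),
\]
where $\eta$ is zero except on the following pairs:
\begin{itemize}
 \item \emph{toll pairs:} $\eta(v,g)=\eta(g,h)=\eta(h,e)=t$ for all $v\in V$ and $e\in A$;
 \item \emph{arc pairs:} $\eta(u,e)=1$ and $\eta(v,e)=-1$ for each arc $e=(u,v)$.
\end{itemize}
The weights do not increase along $\sigma$, and $w_c-w_{c'}=1$ wherever $\eta$ is negative.
So all costs are nonnegative integers, and they are at most $\max\{n,t\}+1\le m$.

For a ranking $\rho$, write
\[
 \eta(\rho)=\sum_{(c,c')\in\inv(\rho)}\eta(c,c'),
 \qquad
 D(\rho)=\sum_{c\in C}w_c\rank(c,\rho)=\sum_{v\in V}d_{\rho,v}.
\]
Let $B=-\mu D(\sigma)$, which is a positive integer because $c^*$ is last in $\sigma$.
The budget is $\beta=B-1$.
The construction takes polynomial time.

In passing from $\sigma$ to $\rho$, each inverted pair $(c,c')$ adds one to the rank of $c$ and subtracts one from the rank of $c'$.
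Hence $\pi(\rho)=D(\rho)-D(\sigma)+\eta(\rho)$.
Summing over any move $\vex$ gives
\begin{equation}\label{eq:cost}
 \cost(\vex)=B+\sum_{v\in V}\lead_\vex(v)+\sum_\rho x_\rho\,\eta(\rho).
\end{equation}
Note also that the two arc pairs of $e=(u,v)$ together contribute $-1$ to $\eta(\rho)$ if $u\succ_\rho e\succ_\rho v$, contribute $+1$ if $v\succ_\rho e\succ_\rho u$, and contribute $0$ otherwise.

\begin{claim}\label{cl:no}
If no ordering of $V$ has more than $t$ forward arcs, then every winning move costs at least $B$.
\end{claim}

\begin{proofclaim}
By~\eqref{eq:cost}, it suffices to show that $\eta(\rho)\ge0$ for every ranking $\rho$.
This is clear if no arc contributes $-1$.
Otherwise $e\succ_\rho v$ for some arc $e$ and vertex $v$.
Then $v\succ_\rho g\succ_\rho h\succ_\rho e$ fails, so a toll pair is inverted and contributes $t$.
Every arc contributing $-1$ is forward in the order that $\rho$ induces on $V$, so there are at most $t$ of them.
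\end{proofclaim}

\begin{claim}\label{cl:yes}
If an ordering $v_1,\dots,v_n$ of $V$ has more than $t$ forward arcs, then some winning move costs at most $B-1$.
\end{claim}

\begin{proofclaim}
Split $Z$ into blocks $Z_1,\dots,Z_n$ of size $n$, so that $Z_i$ contains the arcs entering $v_i$ and $h$ is first in $Z_1$.
This is possible because every indegree is at most $n-1$.
Send mass $1$ to $\rho_1$ and mass $n+1$ to $\rho_2$, where
\begin{align*}
 \rho_1&:\quad c^*\succ Z_1\succ v_1\succ Z_2\succ v_2\succ\dots\succ Z_n\succ v_n\succ g,\\
 \rho_2&:\quad v_n\succ\dots\succ v_2\succ v_1\succ c^*\succ g\succ Z,
\end{align*}
and $\rho_2$ orders $Z$ as $\sigma$ does.
We have $d_{\rho_1,v_i}=i(n+1)$ and $d_{\rho_2,v_i}=-i$, so $c^*$ ties every vertex.
All other opponents are below $c^*$ in both rankings, so the move is winning.

The ranking $\rho_2$ inverts no toll pair and no arc pair, so $\eta(\rho_2)=0$.
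The only toll pair inverted by $\rho_1$ is $(g,h)$.
In $\rho_1$, each arc lies in the block just above its head, so it contributes $-1$ if it is forward and $0$ otherwise.
Thus $\eta(\rho_1)\le t-(t+1)=-1$, and~\eqref{eq:cost} bounds the cost by $B-1$.
\end{proofclaim}

By the two claims, the budget $\beta=B-1$ suffices exactly when $(V,A,t)$ is a yes-instance.
\end{proof}

\subsection{Hardness for $k$-Approval}

\begin{theorem}\label{thm:approval}
$k$-Approval-\SB{} is NP-hard, and $W[1]$-hard parameterized by $k$, under many-one reductions.
This holds even with a single voter type and swap costs in $\{0,1,\dots,m^2\}$.
\end{theorem}

Here we put on top a candidate $a$ who is expensive to move.
To tie with $a$, the preferred candidate must be approved by the whole society.
Every ranking in use must then solve the encoded problem on its own.

\begin{proof}[Proof of Theorem~\ref{thm:approval}]
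Let $(G,r)$ be an instance of \textsc{Clique}, where $G$ has vertices $v_1,\dots,v_n$ and edge set $E$.
We may assume $2\le r<n$ and $|E|\ge\binom r2$, as the other instances are trivial.
Set $k=r+2$ and $\beta=|E|-\binom r2$.
The only voter type has mass $1$ and initial ranking
\[
 \sigma:\quad a\succ v_1\succ\dots\succ v_n\succ c^*.
\]
Its swap costs are as follows:
\begin{itemize}
 \item for $i<j$, $\delta(v_i,v_j)$ is $1$ if $v_iv_j\in E$, and $0$ otherwise;
 \item $\delta(v_j,c^*)$ is the number of neighbors $v_i$ of $v_j$ with $i<j$;
 \item $\delta(a,c)=2(\beta+1)$ for every $c\ne a$.
\end{itemize}
All of them are integers between $0$ and $m^2$.
For a vertex set $U$, let $E(U)$ be the set of edges with both ends in $U$.

\begin{claim}\label{cl:edges}
If $\rho$ approves exactly $\{a,c^*\}\cup U$, then $\pi(\rho)\ge|E|-|E(U)|$.
Equality holds if $\rho$ follows $\sigma$ among the approved candidates and among the unapproved ones.
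\end{claim}

\begin{proofclaim}
The inverted pairs with exactly one approved member are the pairs $(v_j,c^*)$ with $v_j\notin U$, and the pairs $(v_i,v_j)$ with $i<j$, $v_i\notin U$, and $v_j\in U$.
Consider an edge $v_iv_j$ with $i<j$.
If $v_j\notin U$, it is counted once, in $\delta(v_j,c^*)$.
If $v_j\in U$ and $v_i\notin U$, it is counted once, in $\delta(v_i,v_j)$.
If both ends are in $U$, it is not counted.
So these pairs cost $|E|-|E(U)|$ in total.
Under the condition for equality, no other pair is inverted.
\end{proofclaim}

Suppose $U$ is a clique of size $r$.
Send all the mass to the ranking that approves $\{a,c^*\}\cup U$ and otherwise follows $\sigma$.
This move is winning, and by Claim~\ref{cl:edges} it costs $\beta$.

Suppose there is no such clique.
Then every ranking $\rho$ satisfies
\begin{equation}\label{eq:approval}
 \pi(\rho)\ge(\beta+1)(1+d_{\rho,a}).
\end{equation}
Indeed, if $a$ is not approved, then some candidate has passed $a$, so $\pi(\rho)\ge2(\beta+1)$, while $d_{\rho,a}\le1$.
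If $a$ is approved and $c^*$ is not, the right side is $0$.
If both are approved, then $d_{\rho,a}=0$, and the $r$ approved vertices span fewer than $\binom r2$ edges, so Claim~\ref{cl:edges} gives $\pi(\rho)\ge\beta+1$.
Summing~\eqref{eq:approval} over a winning move $\vex$ yields
\[
 \cost(\vex)\ge(\beta+1)\bigl(1+\lead_\vex(a)\bigr)\ge\beta+1.
\]
The reduction takes polynomial time and has $k=r+2$, which proves both statements.
\end{proof}

\subsection{Consequences}

We can now read off the hardness theorems of~\cite{KMVS}.

\begin{corollary}\label{cor:original}
Unless $P=NP$, neither Borda-\SB{} nor its margin variant has a polynomial-time algorithm, even for a single voter type.
Unless $FPT=W[1]$, no algorithm solves $k$-Approval-\SB{} in time $f(k)\poly(L)$ for a computable $f$.
Both statements hold with finite costs, and for both the budget and the minimum-cost versions.
\end{corollary}

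\begin{proof}
The minimum cost decides the budget question, and the margin variant contains the case where all $\Delta_c$ are $0$.
Apply Theorems~\ref{thm:borda} and~\ref{thm:approval}.
\end{proof}

Since the reductions are many-one and use small numbers, they also settle the exact complexity.

\begin{proposition}
Borda-\SB{} and $k$-Approval-\SB{} are strongly NP-complete.
\end{proposition}

\begin{proof}
All numbers in both reductions are integers polynomial in $m$, so only membership in NP remains.
With $\tau$ types, the winning moves of finite cost form a polytope with $\tau+m-1$ constraints besides nonnegativity.
If it is nonempty, the minimum cost is attained at a vertex, which uses at most $\tau+m-1$ pairs of a type and a ranking.
Guess these pairs and solve the LP restricted to them.
\end{proof}

\begin{remark}
Dividing the mass and the budget by $n+2$ turns the Borda instance into a society of total mass $1$.
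In the other direction, our winning moves are integral, while our lower bounds hold for all fractional moves.
So the same instances are hard for discrete electorates of identical voters.
\end{remark}

\section{Future Work}

\paragraph{Restricted costs}
The Borda reduction stores the digraph in the prices of individual pairs.
It therefore says nothing about uniform costs, the subject of Open Problem~1 in~\cite{KMVS}, or about additively separable costs.
Can a similar accounting work when the digraph has to be stored in the initial rankings?

\paragraph{Approximation}
The Borda reduction distinguishes cost $B-1$ from cost $B$, where $B$ is polynomial in $m$.
Does some constant approximation factor remain hard for a single voter type?

\section*{Disclosure on the Use of AI Tools}
The proofs and the text of this paper were produced by an AI language model.

\end{document}
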